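\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\Uin}{U_{\rm in}}
\newcommand{\step}[2]{\smallskip\noindent{\bf \# Step (#1): #2}}

\begin{document}

\title{A Short Proof of the Front Location for Go or Grow Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demircigil and Henderson located the front, up to $O(1)$, in a local and a nonlocal ``go or grow'' model of aerotaxis, in the pushed, pushmi-pullyu, and pulled regimes. We give a short proof of their theorem that treats both models at once. It uses an exponential average of the solution, explicit barriers, and the maximum principle for linear equations with constant coefficients. The proof also removes the steepness assumption on the initial data, as well as the condition $\|\rho_{\rm in}\|_\infty<1$ in the pulled regime.
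\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its context}

\subsubsection{The model}

We consider a population of cells invading the real line, in which each cell diffuses and either drifts to the right with speed $\chi\geq0$ (``go'') or divides (``grow''). The two models studied by Demircigil and Henderson~\cite{DH} both take the form
\begin{equation}\label{e.v}
    v_t+\chi(A(v))_x=v_{xx}+v-A(v),
    \qquad t>0,\ x\in\R.
\end{equation}
In the \emph{local model}, $v=u\in[0,1]$ is the density of cells. In the \emph{nonlocal model}, which comes from a rank-based particle system~\cite{DT}, $v=P(t,x)=\int_x^\infty\rho(t,y)\,dy$ is the mass of a density $\rho\geq0$ to the right of $x$. The respective fluxes are
\[
    A^u(s)=s\mathbf 1_{\{s\geq1\}}
    \qquad\text{and}\qquad
    A^P(s)=(s-1)_+.
\]
The position of the front is $\overline x(t)=\sup\{x:v(t,x)\geq1\}$.

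\subsubsection{Pushed, pulled, and pushmi-pullyu fronts}

The front is to be compared with
\[
    m(t)=ct-r\log(1+t),
    \qquad
    (c,r)=
    \begin{cases}
        (\chi+1/\chi,\ 0)&\text{if }\chi>1\quad\text{(pushed)},\\
        (2,\ 1/2)&\text{if }\chi=1\quad\text{(pushmi-pullyu)},\\
        (2,\ 3/2)&\text{if }\chi<1\quad\text{(pulled)}.
    \end{cases}
\]
Let $\chi_\vee=\max\{1,\chi\}$. Each model has a traveling wave of speed $c$, given by
\begin{equation}\label{e.tw}
    v_{\rm tw}(x)=(1+kx)e^{-\chi_\vee x}\quad(x>0),
    \qquad
    u_{\rm tw}(x)=1,\quad P_{\rm tw}(x)=1-(\chi_\vee-k)x\quad(x\leq0).
\end{equation}
Here $k=0$ if $\chi\geq1$. If $\chi<1$, then $k=1-\chi$ for $u$ and $k=(1-\chi)/(2-\chi)$ for $P$. Define $\eta\geq0$ by $-v_{\rm tw}'=\eta(v_{\rm tw})$, with $\eta(0)=0$ and, in the local model, $\eta(1)=0$. The quantity $-v_x-\eta(v)$ is the \emph{shape defect function} of An, Henderson, and Ryzhik~\cite{AHR}. We need it only to state the hypotheses of~\cite{DH}.

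\subsection{Main results}

A \emph{weak solution} is a nonnegative distributional solution of~\eqref{e.v}, with $u\leq1$ in the local model, that lies in the energy space used in~\cite{DH}:
\begin{equation}\label{e.space}
    C([0,\infty);L^2(\zeta\,dx))\cap L^2_{\rm loc}([0,\infty);H^1(\zeta\,dx)),
    \qquad \zeta(x)=e^{-\beta\sqrt{1+x^2}},\quad \beta>0,\quad\beta\chi<1.
\end{equation}
Our aim is a simple proof of the following result.

\begin{theorem}[Front asymptotics, {\cite[Theorem~1.2]{DH}}]\label{t.DH}
Let $\chi\geq0$, and let $v$ be a weak solution of either model, with $\vin\not\equiv0$. Assume that
\[
    \omega_{\rm in}:=-\vin'-\eta(\vin)\geq0
    \qquad\text{and}\qquad
    \int\vin(x)e^{x/\chi_\vee}\,dx<\infty,
\]
and that, for some $\gamma>0$:
\begin{itemize}
    \item (nonlocal case) $\omega_{\rm in}(x)\leq\gamma^{-1}e^{-\gamma x_+^2}$, and $\|\rho_{\rm in}\|_\infty<1$ if $\chi<1$;
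    \item (local case) $u_{\rm in}(x)\leq\min\{1,\gamma^{-1}e^{-\gamma x_+^2}\}$.
\end{itemize}
Then there is $C$ such that $|\overline x(t)-m(t)|\leq C$ for all $t\geq0$.
\end{theorem}

We have written $\log(1+t)$ for the $\log t$ of~\cite{DH}, so that the bound holds down to $t=0$. The existence of solutions is a separate result of~\cite{DH}, which we neither use nor reprove.

We deduce Theorem~\ref{t.DH} from a more general statement. Let $A$ be any Borel function lying between the two fluxes:
\begin{equation}\label{e.A}
    (s-1)_+\leq A(s)\leq s\mathbf 1_{\{s\geq1\}}\qquad\text{for }s\geq0.
\end{equation}
A \emph{monotone solution} is a distributional solution $v\in C([0,\infty);L^1_{\rm loc}(\R))$ of~\eqref{e.v} that is nonincreasing in $x$ and, for some $\kappa\geq0$ with $\kappa\chi<1$ and every $T$, satisfies
\begin{equation}\label{e.growth}
    0\leq v\leq C_Te^{\kappa|x|}\qquad\text{on }[0,T]\times\R.
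\end{equation}

\begin{theorem}\label{t.main}
Let $\chi\geq0$, assume~\eqref{e.A}, and let $v$ be a monotone solution. Suppose that
\begin{enumerate}
    \item[(i)] $\vin\geq1$ on some half-line;
    \item[(ii)] $\vin(x)\leq C(1+|x|)$;
    \item[(iii)] $\int\vin(x)e^{\mu x}\,dx<\infty$, with $\mu=1/\chi$ if $\chi\geq1$, and with some $\mu>1$ if $\chi<1$.
\end{enumerate}
Then there is $C$ such that $|\overline x(t)-m(t)|\leq C$ for all $t\geq0$.
\end{theorem}

In particular, the sign of $\omega_{\rm in}$ is not needed. Neither is the bound $\|\rho_{\rm in}\|_\infty<1$, as was anticipated in~\cite{DH}.

Let us describe the proof. The nonlinear terms in~\eqref{e.v} add up to $(1+\chi\partial_x)A(v)$, so we work with $U=(1+\chi\partial_x)^{-1}v$. On the \emph{whole} line, $U$ is a subsolution of both the ``grow'' equation $f_t=f_{xx}+f$ and the ``go'' equation $f_t+\chi f_x=f_{xx}+1$. Thus no slopes have to be matched at the free boundary, and an upper bound follows by using the two equations on overlapping half-lines. Moreover, $U$ solves the ``grow'' equation where $U<1$. A lower bound at time $T$ follows by comparison with an exact solution that vanishes on a straight line from the origin to $(T,m(T)+O(1))$.

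\subsection{Connection with earlier work}

The proof in~\cite{DH} rests on the evolution of the shape defect function. It combines a Nash-type decay estimate, exponential moments, a comparison principle for the discontinuous flux, several glued supersolutions, and Bramson's theorem~\cite{Bramson78}. None of these is used here. For smooth fluxes, front asymptotics are proved in~\cite{AHR_Burgers,AHR,Patterson}.

The change of unknown $v=U+\chi U_x$ is due to Berestycki, Brunet, and Derrida~\cite[Section~4.2]{BBD}. They used it to reduce the free boundary form of the local model to the case $\chi=0$, and observed that it turns a pushed front into a pulled front with slowly decaying data. Berestycki, Penington, and Tough~\cite{BPT} made this rigorous. By a much longer and largely probabilistic analysis, they located that free boundary up to $o(1)$ under sharp conditions on the data. Their results are finer than ours for the local model, but do not cover the nonlocal one. Our observation is that the same change of unknown applies to~\eqref{e.v} for every flux, and that the three linear relations it yields are enough to locate the front.

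The other ingredients also have precedents. Comparison with a linear Dirichlet problem is the method of Hamel, Nolen, Roquejoffre, and Ryzhik~\cite{HNRR}. Self-similar barriers with a corrector appear, for instance, in~\cite{Giletti,DH}, and the Fisher-KPP equation with critically decaying data is treated in~\cite{Bramson83,AGX}. A straight boundary whose slope depends on the final time is familiar from second moment estimates for branching Brownian motion~\cite{Bramson78,Roberts}. The overlapping half-lines are borrowed from Schwarz's alternating method, and the last step of our lower bound is the nondegeneracy argument for the obstacle problem~\cite{Caffarelli}.

\subsection{Organization of the paper}

Section~\ref{s.U} introduces $U$. Section~\ref{s.barriers} reduces Theorem~\ref{t.main} to the existence of barriers for a linear equation. These are constructed in Section~\ref{s.pushed} for $\chi>1$ and in Section~\ref{s.pulled} for $\chi\leq1$. Section~\ref{s.models} deduces Theorem~\ref{t.DH}.

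\subsection{Notation}

We set
\[
    \cL f=f_t-f_{xx}-f.
\]
Constants denoted by $C$ may change from line to line, and depend only on $\chi$, $\mu$, and $\vin$. In Sections~\ref{s.U}--\ref{s.pulled}, $v$ is as in Theorem~\ref{t.main}. After a translation, $\vin\geq1$ on $(-\infty,1]$. After decreasing $\mu>1$ in the case $\chi<1$, we always have $\mu\chi\leq1$.

\section{The exponential average $U$}\label{s.U}

\subsection{The equation for $U$}

Define
\begin{equation}\label{e.U}
    U(t,x)=\int_0^\infty e^{-s}\,v(t,x-\chi s)\,ds.
\end{equation}
Then $U+\chi U_x=v$. Like $v$, the function $U$ belongs to $C([0,\infty);L^1_{\rm loc})$, is nonincreasing in $x$, and satisfies~\eqref{e.growth}. By monotonicity, $v\leq U$.

\begin{lemma}\label{l.U}
The functions $U$ and $v$ are continuous for $t>0$, and $\cL U=-A(v)$ in the sense of distributions. Consequently,
\begin{align}
    \cL U&\leq0&&\text{in }(0,\infty)\times\R,\label{e.grow}\\
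    U_t+\chi U_x-U_{xx}&\leq1&&\text{in }(0,\infty)\times\R,\label{e.go}\\
    \cL U&=0&&\text{in }\{U<1\}.\label{e.linear}
\end{align}
\end{lemma}

\begin{proof}
Equation~\eqref{e.v} reads $\cL v=-(1+\chi\partial_x)A(v)$, which is the claimed identity if $\chi=0$. If $\chi>0$, take a test function $\psi$ and let $\tilde\psi(t,x)=\int_0^\infty e^{-s}\psi(t,x+\chi s)\,ds$. This function vanishes for large $x$ and is $O(e^{x/\chi})$, with its derivatives, as $x\to-\infty$. By~\eqref{e.growth} and $0\leq A(v)\leq v$, we may test~\eqref{e.v} against it. Since $\tilde\psi-\chi\tilde\psi_x=\psi$, we obtain
\[
    \iint U\,\cL^*\psi=\iint v\,\cL^*\tilde\psi=-\iint A(v)\,\psi.
\]

In particular, $U_t-U_{xx}$ is locally bounded. By interior regularity for the heat equation, $U$ and $U_x$ are continuous for $t>0$, and so is $v=U+\chi U_x$. Next, \eqref{e.grow} holds because $A\geq0$. The left side of~\eqref{e.go} equals $v-A(v)\leq1$. Finally, where $U<1$ we have $v<1$, and hence $A(v)=0$.
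\end{proof}

\subsection{The initial data}

We have
\begin{equation}\label{e.in_upper}
    \Uin(x)\leq C\min\{1+|x|,\ e^{-\mu x}\}\qquad\text{for all }x\in\R.
\end{equation}
The first bound follows from (ii). The second follows from (iii), because $\Uin(x)\leq C\int_{-\infty}^xe^{-\mu(x-y)}\vin(y)\,dy$. This last inequality is due to $\mu\leq1/\chi$ if $\chi>0$, and to monotonicity if $\chi=0$. In the other direction, $\vin\geq1$ on $(-\infty,1]$ gives
\begin{equation}\label{e.in_lower}
    \Uin\geq1\ \text{ on }(-\infty,1],
    \qquad\text{and, if }\chi>0,\qquad
    \Uin(x)\geq e^{-x/\chi}\ \text{ for }x\geq0.
\end{equation}

By monotonicity and continuity in $L^1_{\rm loc}$, all limit points of $v(t,y)$ as $(t,y)\to(0,x)$ lie in $[\vin(x^+),\vin(x^-)]$, and likewise for $U$. Hence a bound on $\vin$ or $\Uin$ by a continuous function on $\R$ may be used as a boundary condition at $t=0$ in the next lemma.

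\subsection{The maximum principle}

We use the following form of the classical maximum principle.

\begin{lemma}\label{l.mp}
Let $\Omega\subset(0,T)\times\R$ be open, let $b,\nu\in\R$ and $\kappa\geq0$, and let $f\in C(\Omega)$ be such that $e^{-\kappa|x|}f$ is bounded above. Suppose that $f_t+bf_x-f_{xx}\leq\nu f$ in the sense of distributions, and that $\limsup f\leq0$ at every point of $\partial\Omega$ with $t<T$. Then $f\leq0$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $k>\kappa$ and set
\[
    g=e^{-\nu t}f-\eps E,
    \qquad
    E=\frac{e^{(k^2+|b|k)t}\cosh(kx)}{T-t}.
\]
If $f$ is positive somewhere and $\eps>0$ is small, then $g$ attains a positive maximum, on a compact set $M\subset\Omega$. Near $M$, we have $g_t+bg_x-g_{xx}\leq-\eps/T^2$. A fine mollification of $g$ satisfies the same inequality and has a local maximum near $M$, which is impossible.
\end{proof}

\section{From barriers to the front location}\label{s.barriers}

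We show here that Theorem~\ref{t.main} follows from two statements about the linear operator $\cL$.

\medskip\noindent
{\bf (UB)} There are a smooth curve $\sigma$, with $|\sigma-m|\leq C$ and $\inf\dot\sigma>\chi$, and a smooth function $\Phi$ on $\{t\geq0,\ x\geq\sigma(t)\}$, such that
\[
    \cL\Phi\geq0
    \qquad\text{and}\qquad
    C^{-1}e^{-\mu z}\leq\Phi(t,\sigma(t)+z)\leq Ce^{-z/C}\quad\text{for }t,z\geq0.
\]

\noindent
{\bf (LB)} There is $\delta>0$ with the following property. For every $T>0$, there are a speed $b$ with $bT\geq m(T)-C$, and a continuous function $\varphi$ on $\{0\leq t\leq T,\ x\geq bt\}$ solving $\cL\varphi=0$ in the interior, such that
\[
    \varphi\leq1,\qquad\varphi(t,bt)=0,\qquad\varphi(0,\cdot)\leq\Uin,\qquad\varphi(T,bT+\tfrac12)\geq\delta.
\]

\begin{proposition}[Upper bound]\label{p.upper}
If {\rm(UB)} holds, then, for all $t\geq0$ and $z\in\R$,
\begin{equation}\label{e.upper}
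    \overline x(t)\leq m(t)+C
    \qquad\text{and}\qquad
    U(t,m(t)+z)\leq C(1+|z|).
\end{equation}
\end{proposition}

\begin{proof}
Write $z=x-\sigma(t)$, and multiply $\Phi$ by a constant so that $\Phi\geq e^{-\mu z}$. By~\eqref{e.in_upper}, $U\leq C_0e^{-\mu z}$ at $t=0$, for some $C_0$. Fix $T>0$ and let
\[
    B=C_0+\sup_{0<t<T}U(t,\sigma(t)),
\]
which is finite by~\eqref{e.growth}. By~\eqref{e.grow} and Lemma~\ref{l.mp},
\begin{equation}\label{e.right}
    U\leq B\Phi\qquad\text{for }z\geq0,\ t<T.
\end{equation}
Choose $R>0$, independent of $T$, such that $\Phi\leq1/2$ when $z=R$. Then $U\leq B/2$ on that curve.

Now consider $\Psi=B/2+S(1+R-z)$ on $\{z\leq R\}$. It satisfies $\Psi_t+\chi\Psi_x-\Psi_{xx}=S(\dot\sigma-\chi)$. Choose $S$, independent of $T$, so large that this is at least $1$ and that $\Psi(0,\cdot)$ exceeds the linear bound in~\eqref{e.in_upper}. By~\eqref{e.go} and Lemma~\ref{l.mp},
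\begin{equation}\label{e.left}
    U\leq B/2+S(1+R-z)\qquad\text{for }z\leq R,\ t<T.
\end{equation}
At $z=0$, this gives $B\leq C_0+B/2+S(1+R)$. Hence $B$ is bounded independently of $T$. The bound on $U$ in~\eqref{e.upper} follows from~\eqref{e.right} and~\eqref{e.left}. Also, \eqref{e.right} shows that $v\leq U<1$ for $z\geq C$, which is the bound on $\overline x$.
\end{proof}

\begin{proposition}[Lower bound]\label{p.lower}
If {\rm(UB)} and {\rm(LB)} hold, then $\overline x(t)\geq m(t)-C$ for all $t\geq0$.
\end{proposition}

\begin{proof}
The claim is clear at $t=0$.

\step{1}{A lower bound on $U$.}
Fix $T>0$ and take $\varphi$ from (LB). On the open set $\Omega=\{0<t<T,\ x>bt,\ \varphi>U\}$ we have $U<1$, so $\cL(\varphi-U)=0$ by~\eqref{e.linear}. Lemma~\ref{l.mp} shows that $\Omega$ is empty. Thus $U(T,bT+\frac12)\geq\delta$. Since $T$ is arbitrary and $U$ is nonincreasing, there is $C_1\geq0$ such that
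\[
    U(t,m(t)-C_1)\geq\delta\qquad\text{for all }t>0.
\]

\step{2}{A lower bound on $v$.}
Splitting the integral~\eqref{e.U} at $s=N$ and using monotonicity, we find
\[
    U(t,x)\leq v(t,x-\chi N)+e^{-N}U(t,x-\chi N).
\]
Take $x=m(t)-C_1$. By~\eqref{e.upper}, the last term is at most $C(1+N)e^{-N}$, and we fix $N$ so that this is below $\delta/2$. With $C_2=C_1+\chi N$, we get
\begin{equation}\label{e.v_lower}
    v(t,x)\geq\delta/2\qquad\text{for }t>0,\ x\leq m(t)-C_2.
\end{equation}

\step{3}{Reaching the level one.}
Fix $T>0$ and set
\[
    q(t,x)=1-\frac\delta6\left(T-t+(x-x_0)^2\right),
    \qquad
    x_0=m(T)-C_2-\sqrt{6/\delta}-6c/\delta.
\]
For $0\leq t\leq T$, we have $q\leq1$ and $q_t-q_{xx}=\delta/2$. Moreover, since $\dot m\leq c$, the inequality $q(t,x)\geq0$ forces $x\leq m(t)-C_2$. In particular, $q(0,\cdot)\leq\vin$. On the open set $\Omega=\{0<t<T,\ q>v\}$ we have $v<1$, so~\eqref{e.v} and~\eqref{e.v_lower} give
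\[
    v_t-v_{xx}=v\geq\delta/2=q_t-q_{xx}.
\]
By Lemma~\ref{l.mp}, $\Omega$ is empty. Hence $v(T,x_0)\geq q(T,x_0)=1$, that is, $\overline x(T)\geq x_0$.
\end{proof}

\section{The pushed case: $\chi>1$}\label{s.pushed}

Let $z=x-ct$. Since $c=\chi+1/\chi$, both $e^{-z/\chi}$ and $e^{-\chi z}$ lie in the kernel of $\cL$. Recalling that $\mu=1/\chi$ and using~\eqref{e.in_lower}, we see that (UB) and (LB) hold with
\[
    \sigma(t)=ct,\qquad\Phi=e^{-z/\chi},\qquad b=c,\qquad\varphi=e^{-z/\chi}-e^{-\chi z}.
\]
This proves Theorem~\ref{t.main} for $\chi>1$.

\section{The pushmi-pullyu and pulled cases: $\chi\in[0,1]$}\label{s.pulled}

\subsection{The lower barrier}

Fix $T>0$. Let $\ell=1$ if $\chi<1$, and $\ell=\sqrt{1+T}$ if $\chi=1$. In both cases, \eqref{e.in_lower} gives
\begin{equation}\label{e.ell}
    \Uin(x)\geq e^{-x}\qquad\text{on }[0,\ell].
\end{equation}
Let $\theta(y)=(y(1-y))_+$. The bounded solution of $h_t=h_{zz}$ on $\{z>0\}$ with $h(t,0)=0$ and $h(0,z)=\theta(z/\ell)$ is
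\begin{equation}\label{e.h}
    h(t,z)=\frac1{\sqrt{4\pi t}}\int_0^\ell e^{-\frac{(z-y)^2}{4t}}\left(1-e^{-zy/t}\right)\theta(y/\ell)\,dy.
\end{equation}
We need the following elementary bounds, which we check after the construction.

\begin{lemma}\label{l.h}
There is a universal constant $C$ such that, for all $t,z\geq0$,
\[
    0\leq h(t,z)\leq\frac{C(1+z)}{(1+t)^r},
    \qquad\text{and}\qquad
    h(T,\tfrac12)\geq\frac1{C(1+T)^r}.
\]
\end{lemma}

\begin{proof}[Proof of {\rm(LB)}]
Since $r/2\leq3/4$, we may define $\lambda\in[\frac12,1)$ by
\[
    (1-\lambda^2)T=r\log(1+T/2).
\]
Then $(1-\lambda)\sqrt{1+T}\leq(1-\lambda^2)\sqrt{1+T}\leq C$. With $b=2\lambda$, it follows that
\[
    bT=2T-(1-\lambda^2)T-(1-\lambda)^2T\geq m(T)-C.
\]
For $\eps>0$, the function
\[
    \varphi(t,x)=\eps\,e^{(1-\lambda^2)t-\lambda z}\,h(t,z),\qquad z=x-bt,
\]
solves $\cL\varphi=0$ and vanishes at $z=0$. The key point is that, by concavity of the logarithm,
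\[
    e^{(1-\lambda^2)t}\leq(1+t/2)^r\quad\text{for }0\leq t\leq T,\qquad\text{with equality at }t=T.
\]
Lemma~\ref{l.h} therefore gives
\[
    \varphi\leq C\eps(1+z)e^{-z/2}\leq C\eps
    \qquad\text{and}\qquad
    \varphi(T,bT+\tfrac12)\geq\eps/C.
\]
Finally, $\varphi(0,\cdot)$ is supported in $[0,\ell]$, where $\varphi(0,x)\leq\eps e^{(1-\lambda)\ell}e^{-x}\leq C\eps\,\Uin(x)$ by~\eqref{e.ell}. We conclude by taking $\eps$ small, independently of $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.h}]
Clearly $0\leq h\leq1$, so the upper bound follows from $h\leq zt^{-r}$. If $\chi<1$, this is obtained by using $1-e^{-zy/t}\leq zy/t$ in~\eqref{e.h}. If $\chi=1$, we bound $h$ by the solution with initial value $1$, which is $(4\pi t)^{-1/2}\int_{-z}^ze^{-y^2/4t}\,dy\leq zt^{-1/2}$.

For $T\in[0,1]$, the quantity $h(T,\frac12)$ is a positive continuous function of $T$. For $T\geq1$, we have $\ell^2\leq2T$, and~\eqref{e.h} gives
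\[
    h(T,\tfrac12)\geq\frac1{CT^{3/2}}\int_0^\ell y\,\theta(y/\ell)\,dy\geq\frac{\ell^2}{CT^{3/2}}\geq\frac1{C(1+T)^r}.\qedhere
\]
\end{proof}

\subsection{The upper barrier}

For constants $t_0\geq4$ and $\xi_0\geq1$ to be chosen, set
\[
    \tau=t+t_0,\qquad\xi=x-2t+r\log\tau,\qquad y=\xi/\sqrt\tau,\qquad\sigma(t)=2t-r\log\tau+\xi_0.
\]
Then $\sigma-m$ is bounded, $\dot\sigma\geq13/8>\chi$, and $\{x\geq\sigma(t)\}=\{\xi\geq\xi_0\}$. For any $p\in\R$ and smooth $F$, differentiation gives
\begin{equation}\label{e.ss}
    \cL\left(e^{-\xi}\tau^pF(y)\right)
    =e^{-\xi}\tau^{p-1}\left[(p-r)F-\frac y2F'-F''+\frac r{\sqrt\tau}F'\right].
\end{equation}

\begin{proof}[Proof of {\rm(UB)} when $\chi=1$]
Take $t_0=4$, $\xi_0=1$, and
\[
    \Phi=e^{-\xi}\sqrt\tau\,F(y),\qquad F(y)=\int_0^ye^{-s^2/4}\,ds.
\]
Here $p=r=1/2$, so the bracket in~\eqref{e.ss} equals $F'/(2\sqrt\tau)>0$. For $\xi\geq1$, we have $e^{-1/4}\leq e^\xi\Phi\leq\xi$. Since $\mu=1$, this gives the required bounds.
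\end{proof}

\begin{proof}[Proof of {\rm(UB)} when $\chi<1$]
Now $r=3/2$. Fix $t_0\geq4$ such that $2/\sqrt{t_0}\leq\mu-1$, and let
\[
    \Phi=e^{-\xi}\left(\sqrt\tau\,F(y)+KG(y)\right),
    \qquad F(y)=ye^{-y^2/4},\qquad G(y)=(y-6)e^{-2y},
\]
where $K=\sup_{y\geq0}\frac32e^{2y}|F'(y)|\in[\frac32,\infty)$. We have $-F-\frac y2F'-F''=0$. With $s=y-6$ and $a=r/\sqrt\tau\in(0,1)$, we also have
\[
    -\frac32G-\frac y2G'-G''+aG'
    =\left(s^2+1+a(1-2s)\right)e^{-2y}
    =\left((s-a)^2+1+a-a^2\right)e^{-2y}\geq e^{-2y}.
\]
Applying~\eqref{e.ss} with $p=1/2$ and with $p=0$, we find, for $y\geq0$,
\[
    \tau e^\xi\cL\Phi\geq\frac32F'(y)+Ke^{-2y}\geq0.
\]

It remains to bound $e^\xi\Phi=\xi e^{-y^2/4}+KG(y)$ for $\xi\geq\xi_0:=(6K+1)e^{13}$. Note that $-6\leq G\leq1$. If $y\leq7$, then $e^\xi\Phi\geq\xi e^{-13}-6K\geq1$. If $y\geq7$, then $e^\xi\Phi\geq G(y)\geq e^{-2y}$. Since $2y\leq(\mu-1)\xi$, in both cases
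\[
    e^{-\mu\xi}\leq\Phi\leq(\xi+K)e^{-\xi}.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{t.main} is complete.

\section{The go or grow models: proof of Theorem~\ref{t.DH}}\label{s.models}

We check that the hypotheses of Theorem~\ref{t.DH} imply those of Theorem~\ref{t.main}. Both fluxes satisfy~\eqref{e.A}.

\subsection{The initial data}

Since $-\vin'\geq\eta(\vin)\geq0$ as distributions, $\vin$ is nonincreasing, and the same inequality holds almost everywhere for its pointwise derivative. If (i) failed, then $0<\vin<1$ on a half-line $(-\infty,x_0)$. There, $v_{\rm tw}^{-1}\circ\vin$ would be positive and nondecreasing, with derivative $-\vin'/\eta(\vin)\geq1$ almost everywhere. This is impossible, so (i) holds.

In the local case, (ii) and (iii) are immediate. In the nonlocal case, \eqref{e.tw} shows that $\eta(s)\leq\chi_\vee\min\{1,s\}$. Thus $-P_{\rm in}'=\omega_{\rm in}+\eta(P_{\rm in})$ is bounded, which gives (ii). Condition (iii) is assumed when $\chi\geq1$. When $\chi<1$, we have $-(e^xP_{\rm in})'\leq e^x\omega_{\rm in}$. The integrable function $e^xP_{\rm in}$ tends to zero along a sequence $x_n\to\infty$, so
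\[
    e^xP_{\rm in}(x)\leq\gamma^{-1}\int_x^\infty e^{y-\gamma y_+^2}\,dy.
\]
Hence (iii) holds for every $\mu>1$.

\subsection{The solution}

The solutions considered in~\cite{DH} are nonincreasing by definition: $-P_x=\rho$ is a density, and $u$ is taken in the class where $-u_x\geq\eta(u)$. For completeness, Lemma~\ref{l.monotone} below shows that every weak solution with our data has this property. By monotonicity and~\eqref{e.space},
\[
    v(t,x)\leq\Big(\int_{x-1}^xv(t,y)^2\,dy\Big)^{1/2}\leq C_Te^{\beta|x|/2}\qquad\text{for }t\leq T,
\]
which is~\eqref{e.growth}. Therefore Theorem~\ref{t.main} applies, and Theorem~\ref{t.DH} follows. Since $u\leq1$ and $P(t,\cdot)$ is continuous, our $\overline x(t)$ agrees with the front $\sup\{x:v(t,x)=1\}$ of~\cite{DH}.

\begin{lemma}\label{l.monotone}
A weak solution of either model with nonincreasing initial data is nonincreasing in $x$.
\end{lemma}

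\begin{proof}
Fix $h>0$ and write $Df(t,x)=f(t,x+h)-f(t,x)$. Then $d=Dv$ and $a=D(A(v))$ satisfy $d_t+\chi a_x=d_{xx}+d-a$, and $a\geq0$ on $\{d>0\}$. Suppose that
\begin{equation}\label{e.lip}
    \chi a\leq\chi d\qquad\text{on }\{d>0\}.
\end{equation}
Testing against $d_+\zeta$ and using $|\zeta'|\leq\beta\zeta$ and Young's inequality, we get $\frac{d}{dt}\int d_+^2\zeta\leq C_{\beta,\chi}\int d_+^2\zeta$. Hence $d_+=0$, as desired.

Condition~\eqref{e.lip} is clear if $A=A^P$ or $\chi=0$. Consider the local model with $\chi>0$. The identity $\cL U=-A(u)$ and the continuity in Lemma~\ref{l.U} did not use monotonicity, and $U$ is bounded and continuous up to $t=0$. Run the proof of Lemma~\ref{l.mp} on $(0,T)\times\R$ with $f=DU$, $b=0$, $\nu=1$, and $k=1/\chi$. On $M$, we have $g>0$ and $g_x=0$, so
\[
    e^{-t}d=(g+\chi g_x)+\eps(E+\chi E_x)>0.
\]
Thus $\cL f=-a\leq0$ near $M$, which is all that proof requires. We conclude that $U$ is nonincreasing, and so $u=U+\chi U_x\leq U\leq1$. If $u(t,x+h)=1$, then $U(t,x+h)=1$, and~\eqref{e.U} forces $u(t,x)=1$. Therefore $a=0$ on $\{d>0\}$, which gives~\eqref{e.lip}.
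\end{proof}

\end{document}
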